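\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\bn}{\mathbb{N}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bk}{\mathbb{K}}
\newcommand{\bff}{\mathbb{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Maximal norms and maximal bounded groups of operators on $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of maximal renormings of the real or complex space $L_p[0,1]$, $1<p<\infty$, $p\neq 2$: the group $GL(L_p)$ has exactly $2^{\aleph_0}$ conjugacy classes of maximal bounded subgroups. This remains true if one counts only the subgroups which act irreducibly. Our examples are the isometry groups of explicit norms attached to Cayley graphs of infinite free products. We show that a bounded group containing such an isometry group must consist of weighted composition operators, and then that these operators must come from automorphisms of the graph.
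\end{abstract}

\maketitle

The search for the most symmetric norms on a given Banach space goes back to Mazur's rotation problem, recorded in \cite{Banach}. In this connection Pe\l czy\'nski and Rolewicz (\cite{PR}) called a norm \emph{maximal} if no equivalent norm has a strictly larger isometry group. The isometry groups of maximal norms on $X$ are precisely the maximal bounded subgroups of $GL(X)$. If $X$ is finite dimensional, there is only one such subgroup up to conjugacy, the orthogonal or the unitary group. In infinite dimensions the basic examples are the \emph{almost transitive} norms, whose isometry groups have dense orbits in the unit sphere; the usual norm of $L_p=L_p[0,1]$ is one of them. The surveys \cite{BRP} and \cite{CFR} describe the history of the subject.

Both the existence and the uniqueness of maximal norms turned out to fail in general. Ferenczi and Rosendal (\cite{FR1}) answered a question of Wood (\cite{Wood}) by constructing a superreflexive space with no equivalent maximal norm. At the other extreme, Dilworth and Randrianantoanina (\cite{DR}) showed that for $1<p<\infty$, $p\neq 2$, the sequence space $\ell_p$ has a continuum of essentially different maximal norms. The corresponding problem for $L_p$ was taken up by Cabello S\'anchez, Ferenczi and Randrianantoanina. They observed in \cite[Theorem 2.22]{CFR} that the spaces $L_p(\ell_2^n)$, $n\in\bn$, yield countably many non-conjugate almost transitive, hence maximal, norms on $L_p$. As far as we know this has remained the best lower bound, leaving open the question whether $L_p$ has uncountably many maximal norms.

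In this article we answer that question. Let $1<p<\infty$, $p\neq 2$, and let the scalars be real or complex. In Theorem \ref{thm:main} we construct a family of $2^{\aleph_0}$ equivalent norms on $L_p$ such that:
\begin{itemize}
\item each of the norms is maximal;
\item their isometry groups are pairwise non-conjugate in $GL(L_p)$;
\item each of the isometry groups acts irreducibly, i.e.\ has no nontrivial closed invariant subspace;
\item each of the resulting spaces is at Banach--Mazur distance at most $3$ from $L_p(\ell_2)$.
\end{itemize}
The cardinality is the largest possible. The third property shows that this abundance is not an effect of forming direct sums of a countable supply of examples. Our norms are not almost transitive, and we do not determine the number of almost transitive norms on $L_p$.

The norms are easy to describe. Given a graph with vertex set $V$ and edge set $E$, and $p>2$, we consider functions $x$ on $[0,1]\times E$ and put
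\[
\|x\|^p=\int_0^1\sum_{v\in V}\Big(\sum_{e\ni v}|x(t,e)|^2\Big)^{p/2}dt.
\]
If the edges can be oriented so that all out-degrees are bounded, this space is isomorphic to $L_p$. The graphs we use have such orientations, but no invariant ones. A similar feature of trees of infinite degree lies behind the classical non-unitarisable representations of free groups (see \cite{BF}), and the bounded groups containing such representations were studied in \cite{FR2}. To prove maximality we describe all bounded groups containing the obvious isometries. Here we follow the method of Lumer (\cite{Lumer}), developed by Kalton and Wood (\cite{KW}) and by Rosenthal (\cite{Ros}), in which one first determines the generators of one-parameter groups of isometries. It reduces the problem to a rigidity statement for groups of permutations of edges, Lemma \ref{lem:rigid}.

The paper is organised as follows. Section 1 collects the general facts we need. In Section 2 we construct the graphs, study their symmetries and introduce the associated Banach spaces. Section 3 contains the description of the larger bounded groups. In Section 4 we show that the isometry group determines the graph and deduce the main theorem. Section 5 lists some problems which we leave open.

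All operators are bounded, and isometries are linear and surjective. We write $\Omega$ for the interval $[0,1]$ with Lebesgue measure $\lambda$. A Borel isomorphism between measure spaces is called nonsingular if both it and its inverse preserve null sets; such maps are identified when they agree almost everywhere. Graphs are undirected, without loops or multiple edges. Two edges are called disjoint if they have no common vertex. The \emph{star} $E(v)$ of a vertex $v$ is the set of edges containing $v$.

\section{Maximal norms -- basic facts}

In this section we recall the relation between maximal norms and bounded groups, and two elementary properties of generators of isometries.

\subsection*{Bounded groups}

\begin{defn}
A subgroup $G$ of the group $GL(X)$ of automorphisms of a Banach space $X$ is bounded if $\sup_{g\in G}\|g\|<\infty$. An equivalent norm on $X$ is maximal if its isometry group is not properly contained in the isometry group of another equivalent norm.
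\end{defn}

A bounded group $G$ preserves the equivalent norm $x\mapsto\sup_{g\in G}\|gx\|$. Thus a norm is maximal if and only if its isometry group is maximal among the bounded subgroups of $GL(X)$, and every maximal bounded subgroup arises in this way. A norm is determined by its values on a dense set, so if $X$ is separable then $GL(X)$ has at most $2^{\aleph_0}$ maximal bounded subgroups.

We will use the following classical results.
\begin{itemize}
\item For $1<p<\infty$ the space $L_p(\ell_2)$ is isomorphic to $L_p$. Indeed, $\ell_2$ is isomorphic to a complemented subspace of $L_p$, so Pe\l czy\'nski's decomposition method applies (see \cite{AK}).
\item Every Boolean isomorphism between the measure algebras of two standard atomless $\sigma$-finite measure spaces is induced by a nonsingular isomorphism of the spaces (\cite{vN}).
\item Any two non-null Borel subsets of $\Omega$ are nonsingularly isomorphic.
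\end{itemize}

\subsection*{Generators of isometries}

Let $(X,|\cdot|)$ be a real Banach space. Denote by $\fh$ the set of all operators $h$ on $X$ such that $e^{sh}$ is an isometry for every $s\in\br$. The inequality in the next lemma is a special case of the Kallman--Rota inequality (\cite{KR}).

\begin{lem}\label{lem:Lie}
The set $\fh$ is a norm closed real vector space, invariant under conjugation by isometries. Every $h\in\fh$ satisfies $|h|^2\leq 4|h^2|$.
\end{lem}

\begin{proof}
An invertible norm limit of isometries is an isometry. The first statement follows from this and the formula $e^{h+k}=\lim_n(e^{h/n}e^{k/n})^n$. Further, for $s>0$ we have
\[
e^{sh}=1+sh+\int_0^s(s-r)e^{rh}h^2\,dr,
\]
so that $|h|\leq 2/s+s|h^2|/2$. It remains to take the infimum over $s$.
\end{proof}

\section{Graphs and the associated norms}

In this section we introduce a continuum of graphs, prove the combinatorial statements on which maximality will rest, and define the Banach spaces studied in the rest of the paper.

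\subsection*{Cayley graphs of infinite free products}

Let $\bff_2$ be the free group on $a,b$, and let $D$ be the group of the eight automorphisms of $\bff_2$ which permute the set $\{a,a^{-1},b,b^{-1}\}$. Note that $D$ is transitive on this set.

\begin{defn}
A normal subgroup $N$ of $\bff_2$ is admissible if it is $D$-invariant and contains no nontrivial element of length at most $2$. For such $N$ let $\Delta_i$, $i\in\bn$, be copies of $\bff_2/N$, with generators $a_i,b_i$. We denote by $\Gamma_N$ the Cayley graph of the free product $\Delta_1*\Delta_2*\cdots$: its edges are the sets $\{g,ga_i\}$ and $\{g,gb_i\}$, and these are said to have colour $i$. A fan at a vertex $v$ is a subset of $E(v)$ whose elements have pairwise different colours.
\end{defn}

The graph $\Gamma_N$ is connected, and each star contains exactly four edges of each colour. In particular every infinite subset of a star contains an infinite fan. Let $A_N$ be the countable subgroup of $\Aut(\Gamma_N)$ generated by the left translations, by the finitely supported permutations of the free factors, and by the copies of $D$ acting on a single factor.

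\begin{lem}\label{lem:graph}
Let $N$ be admissible. The graph $\Gamma_N$ has the following properties.
\begin{enumerate}
\item Any two finite fans of the same cardinality are mapped onto each other by an element of $A_N$. In particular $A_N$ is transitive on edges.
\item If $F$ is a fan and $e,f\in F$, then some element of $A_N$ maps $e$ to $f$ and fixes every edge of $F\setminus\{e,f\}$.
\item Let $v$ be a vertex and $d$ an edge not containing $v$. There is a colour $i$ such that for every finite fan $F$ at $v$ with no edge of colour $i$ one can find $\beta_1,\beta_2,\ldots\in A_N$, fixing every edge of $F$, for which the edges $\beta_jd$ are pairwise disjoint.
\item The edges can be oriented so that each vertex is the tail of at most four of them.
\end{enumerate}
\end{lem}

\begin{proof}
Left translations preserve colours, so in (1)--(3) we may assume that the relevant vertex is the identity. Statements (1) and (2) follow by first permuting finitely many factors and then applying elements of $D$ in these factors.

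In (3) both endpoints of $d$ are nontrivial elements of the free product. As they differ by a generator, their normal forms begin with a syllable from the same factor $\Delta_i$. If $j\neq i$ is not the colour of an edge of $F$, then the automorphism interchanging $\Delta_i$ and $\Delta_j$ fixes the edges of $F$, and it maps $d$ to an edge both of whose endpoints begin with a syllable from $\Delta_j$. These edges are pairwise disjoint.

For (4), note that an edge of colour $i$ lies in a left coset of $\Delta_i$, and exactly one element of this coset has a normal form which does not end with a syllable from $\Delta_i$. Choose as the tail an endpoint different from that element. Then a vertex can only be the tail of edges whose colour is that of its last syllable.
\end{proof}

Small cancellation theory is a standard source of continua of Cayley graphs (see for example \cite{Bow}). We need a version of this construction with $D$-invariant relations. Recall that a set $R$ of cyclically reduced words, closed under inverses and cyclic permutations, satisfies the condition $C'(1/6)$ if every common initial segment of two distinct elements of $R$ is shorter than one sixth of each of them. By Greendlinger's lemma (\cite[Theorem V.4.4]{LS}) every nontrivial reduced word in the normal closure of such a set contains, as a subword, more than half of an element of $R$.

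\begin{prop}\label{prop:continuum}
There are admissible subgroups $N_r$, $r\in\br$, such that the graphs $\Gamma_{N_r}$ are pairwise non-isomorphic.
\end{prop}

\begin{proof}
For $n\geq 1$ put
\[
w_n=a^{100n+1}b\,a^{100n+2}b\cdots a^{100n+100}b,
\]
and let $R_n$ consist of the cyclic permutations of the words $\delta(w_n)^{\pm1}$, $\delta\in D$. As a cyclic word, an element of $R_n$ consists of long powers of a letter $x$, separated by single occurrences of a letter $y$. A subword of the form $yx^kyx^ly$ determines $n$, the letters $x,y$, the cyclic order of the exponents, and its own position in the cyclic word. Hence a common initial segment of an element of $R_n$ and a different element of $\bigcup_mR_m$ contains at most two of the separating letters. Its length is therefore at most $300n+302$, while $w_n$ has length $10^4n+5150$. So $\bigcup_mR_m$ satisfies $C'(1/6)$.

Enumerate the rationals as $(q_n)_{n\geq1}$, and let $N_r$ be the normal closure of $\bigcup_{q_n<r}R_n$. By Greendlinger's lemma $N_r$ is admissible, and $w_n\notin N_r$ when $q_n\geq r$. Thus $N_r\subsetneq N_{r'}$ for $r<r'$.

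It remains to see that if $N\subsetneq N'$ are admissible, then $\Gamma_N$ and $\Gamma_{N'}$ are not isomorphic. By the normal form theorem for free products all edges of a simple cycle in $\Gamma_N$ have the same colour. Thus for $n\geq3$ the number of simple cycles of length $n$ through any given edge of $\Gamma_N$ is the cardinality of the finite set $W_n(N)$ of words of length $n$ which begin with $a$, represent an element of $N$, and have no nonempty proper subword representing an element of $N$. Let $w$ be a shortest element of $N'\setminus N$, and let $n$ be its length. Using $D$ we may assume that $w$ begins with $a$. The groups $N$ and $N'$ have the same elements of length less than $n$, so $W_n(N)\subseteq W_n(N')$. If a nonempty proper subword of $w$ belonged to $N'$, it would belong to $N$, and deleting it would give a shorter element of $N'\setminus N$. Hence $w\in W_n(N')\setminus W_n(N)$, and the two graphs have different numbers of simple cycles of length $n$ through an edge.
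\end{proof}

\subsection*{Permutations of edges}

Fix an admissible $N$ and write $\Gamma=\Gamma_N$, $A=A_N$. Let $V$ and $E$ be the sets of vertices and edges of $\Gamma$. For a nonempty set $O$ we denote by $O\times\Gamma$ the disjoint union of copies of $\Gamma$ indexed by $O$. Its edge set is $O\times E$, and its stars and fans are those of the individual copies.

Note that a set of edges with no $m+1$ pairwise disjoint elements is covered by $2m$ stars, namely by the stars of the endpoints of a maximal disjoint subfamily. If such a set is infinite, it therefore contains an infinite fan.

\begin{lem}\label{lem:stars}
Let $\Gamma'=\Gamma_{N'}$ for an admissible $N'$, and let $\tau$ be a bijection between the edge sets of $O\times\Gamma$ and $O'\times\Gamma'$. Suppose that each of $\tau$ and $\tau^{-1}$ maps every infinite fan into a star. Then $\tau$ is induced by an isomorphism of graphs.
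\end{lem}

\begin{proof}
Let $F$ be an infinite fan at a vertex $v$, and let $\tau F\subseteq E(w)$. Every $e\in E(v)$ belongs to a fan at $v$ which contains all but at most one of the edges of $F$. The image of this fan lies in a star, and this star is $E(w)$, because two different stars share at most one edge. So $\tau E(v)\subseteq E(w)$. By symmetry $\tau^{-1}E(w)$ is contained in a star, which has to be $E(v)$. Thus $\tau$ and $\tau^{-1}$ map stars onto stars, and the resulting bijection of vertices is the required isomorphism.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $B$ be a transitive group of permutations of $O$ such that for all distinct $t,t'\in O$ the orbit of $t'$ under the stabiliser of $t$ is infinite. Let $\Theta$ be a group of permutations of $O\times E$ containing $B\times A$. Suppose that there is $m\in\bn$ such that the image of a star under an element of $\Theta$ never contains more than $m$ pairwise disjoint edges. Then every element of $\Theta$ is induced by an automorphism of $O\times\Gamma$.
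\end{lem}

\begin{proof}
The action of $B\times A$ on $O\times\Gamma$ has properties (1) and (3) of Lemma \ref{lem:graph}. For (1) this follows from the transitivity of $B$. In (3), if $v$ and $d$ lie in different components, we use elements of $B$ which fix the component of $v$ and move that of $d$ to pairwise different components.

Let $r$ be the largest cardinality of a fan which is mapped by some element of $\Theta$ onto a set of pairwise disjoint edges, so that $1\leq r\leq m$. Fix a fan $F_0$ of cardinality $r$ and $\theta_0\in\Theta$ such that the edges in $\theta_0F_0$ are pairwise disjoint.

Let $\theta\in\Theta$ and let $F$ be an infinite fan. Then $\theta F$ contains an infinite fan at some vertex $w$. By Lemma \ref{lem:stars} it suffices to prove that $\theta F\subseteq E(w)$. Suppose then that some edge $d\in\theta F$ does not contain $w$. By property (3) there are a fan $F_1\subseteq\theta F$ at $w$ of cardinality $r$ and elements $\beta_1,\beta_2,\ldots\in B\times A$, fixing every edge of $F_1$, such that the edges $\beta_jd$ are pairwise disjoint. By property (1) there is $\alpha\in B\times A$ with $\alpha F_1=F_0$.

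Our assumption, applied to $(\theta_0\alpha)^{-1}$, shows that any given star contains at most $m$ of the edges $\theta_0\alpha\beta_jd$. We can thus choose $j$ so that $\theta_0\alpha\beta_jd$ contains none of the $2r$ endpoints of the edges in $\theta_0F_0$. Now $\theta^{-1}(F_1\cup\{d\})$ is a subset of $F$, hence a fan, and it has cardinality $r+1$. The element $\theta_0\alpha\beta_j\theta\in\Theta$ maps it onto the set $\theta_0F_0\cup\{\theta_0\alpha\beta_jd\}$ of pairwise disjoint edges. This contradicts the choice of $r$.
\end{proof}

\subsection*{The spaces $X_\Gamma$}

From now until Theorem \ref{thm:main} we assume that $2<p<\infty$. Let $S=\Omega\times E$, with the product of $\lambda$ and the counting measure. We view $S$ as the edge set of the graph $\Omega\times\Gamma$.

\begin{defn}
Let $X_\Gamma$ be the space of (classes of) measurable functions $x:S\to\bc$ such that
\[
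\|x\|=\bigg(\int_\Omega\sum_{v\in V}\Big(\sum_{e\in E(v)}|x(t,e)|^2\Big)^{p/2}dt\bigg)^{1/p}<\infty.
\]
\end{defn}

We will regard $X_\Gamma$ both as a complex and as a real Banach space.

\begin{prop}\label{prop:iso}
Over either field of scalars the Banach--Mazur distance between $X_\Gamma$ and $L_p(\ell_2)$ is at most $3$. In particular $X_\Gamma$ is isomorphic to $L_p$.
\end{prop}

\begin{proof}
Orient the edges as in Lemma \ref{lem:graph}(4). Define $\|x\|_+$ and $\|x\|_-$ by the same formula as $\|x\|$, with the inner sum restricted to the edges whose head, respectively tail, is $v$. The sets of edges with a given head are infinite and partition $E$. Thus $\|\cdot\|_+$ is the norm of $L_p(\Omega\times V;\ell_2)$, a space isometric to $L_p(\ell_2)$ over either field. As each vertex is the tail of at most four edges and $p>2$, we have
\[
\|x\|_-\leq 2\bigg(\int_\Omega\sum_{e\in E}|x(t,e)|^p\,dt\bigg)^{1/p}\leq2\|x\|_+.
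\]
Hence $\|x\|_+\leq\|x\|\leq\|x\|_++\|x\|_-\leq3\|x\|_+$.
\end{proof}

For a measurable set $C\subseteq S$ let $P_C$ denote the multiplication by its indicator function. These contractions will be called \emph{band projections}. For $I\subseteq\Omega$ and $e\in E$ we abbreviate $P_{I\times E}$ to $P_I$ and $P_{\Omega\times\{e\}}$ to $P_e$. By dominated convergence $\sum_eP_e=1$ in the strong operator topology. Directly from the definition of the norm we see that if $x_1,\ldots,x_n$ are supported on sets $C_1,\ldots,C_n$, and no star of $\Omega\times\Gamma$ meets two of these sets, then
\begin{equation}\label{eq:additive}
\|x_1+\cdots+x_n\|^p=\|x_1\|^p+\cdots+\|x_n\|^p.
\end{equation}

Call a nonsingular automorphism $\theta$ of $S$ \emph{fibred} if $\theta(t,e)=(\phi(t),\gamma_te)$, where $\phi$ is a nonsingular automorphism of $\Omega$ and $\gamma_t\in\Aut(\Gamma)$ for every $t$. A fibred map defines an isometry $U_\theta$ of $X_\Gamma$ by
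\[
(U_\theta x)(\theta(t,e))=\Big(\frac{d(\lambda\circ\phi)}{d\lambda}(t)\Big)^{-1/p}x(t,e).
\]
Identifying $\bc$ with $\br^2$, we obtain further isometries from measurable maps $u:S\to O(2)$, acting pointwise.

\begin{defn}
Let $G^\br_\Gamma$ be the group of all operators $uU_\theta$ with $\theta$ fibred and $u:S\to O(2)$ measurable. Let $G^\bc_\Gamma$ be the subgroup of its complex linear elements, i.e.\ those for which $u$ takes values in $SO(2)$.
\end{defn}

\begin{prop}\label{prop:irreducible}
The only closed real subspaces of $X_\Gamma$ invariant under $G_\Gamma^\bc$ are $\{0\}$ and $X_\Gamma$.
\end{prop}

\begin{proof}
A measurable function of modulus at most $1$ is an average of two unimodular ones. A nonzero closed invariant subspace $Y$ is therefore invariant under multiplication by $L_\infty(S)$. So it contains the range of $P_{I\times\{e\}}$ for some $e\in E$ and some $I$ with $0<\lambda(I)<1$. Applying the operators $U_\theta$ we can replace $e$ by any other edge and $I$ by either half of $\Omega$. Thus $Y=X_\Gamma$.
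\end{proof}

\section{Bounded groups containing $G_\Gamma^\bc$}

In this section operators are only assumed to be real linear. We fix an equivalent real norm $|\cdot|$ on $X_\Gamma$ which is invariant under $G^\bc_\Gamma$, and denote by $\cG$ its full isometry group. Our aim is to show that $\cG\subseteq G^\br_\Gamma$.

We will repeatedly use the fact that an operator on $L_p(\Omega;\br^2)$ which commutes with multiplications by indicator functions is given by a measurable field of $2\times2$ matrices, and that its norm is the essential supremum of the norms of these matrices. In particular an operator $h$ on $X_\Gamma$ which commutes with all band projections is given by a field $(h(s))_{s\in S}$ of $2\times 2$ matrices of norm at most $\|h\|$.

\subsection*{Weighted composition operators}

Let $\Gamma'=\Gamma_{N'}$ for an admissible $N'$, and let $S'$ be the corresponding measure space. We call an isomorphism $T:X_\Gamma\to X_{\Gamma'}$ a \emph{weighted composition operator} if conjugation by $T$ maps the set of band projections of $X_\Gamma$ onto that of $X_{\Gamma'}$. In this case there is a unique nonsingular isomorphism $\tau:S\to S'$ such that $TP_CT^{-1}=P_{\tau C}$ for all $C$. We call it the \emph{point map} of $T$.

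\begin{lem}\label{lem:bound}
Let $\tau$ be the point map of a weighted composition operator $T$. There is $m\in\bn$, depending only on $p$ and on an upper bound for $\|T\|\|T^{-1}\|$, such that for almost all $t\in\Omega$ and all $v\in V$ the set $\tau(\{t\}\times E(v))$ contains at most $m$ pairwise disjoint edges of $\Omega\times\Gamma'$.
\end{lem}

\begin{proof}
Suppose that for $t$ in a non-null set the image of some star in $\{t\}\times\Gamma$ contains $n$ pairwise disjoint edges. As the graphs are countable, there are a non-null set $I$, a vertex $v$, edges $e_1,\ldots,e_n\in E(v)$ and edges $f_1,\ldots,f_n$ of $\Gamma'$ such that for every $t\in I$ the edges
\[
\tau(t,e_j)=(\psi_j(t),f_j),\qquad j=1,\ldots,n,
\]
are pairwise disjoint. If $j\neq k$ and $f_j,f_k$ have a common vertex, then $\psi_j(t)\neq\psi_k(t)$ on $I$. Shrinking $I$, we may assume that for all such pairs the sets $\psi_j(I)$ and $\psi_k(I)$ lie in disjoint intervals with rational endpoints. Then no star meets two of the sets $\tau(I\times\{e_j\})$.

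Let $x_j=\lambda(I)^{-1/p}1_{I\times\{e_j\}}$, so that $\|x_j\|=2^{1/p}$. The contribution of the vertex $v$ alone gives $\|\sum_jx_j\|\geq n^{1/2}$. On the other hand \eqref{eq:additive} applies to the vectors $Tx_j$. Hence
\[
n^{1/2}\leq\|T^{-1}\|\Big\|\sum_jTx_j\Big\|\leq\|T^{-1}\|\|T\|(2n)^{1/p}.
\]
Since $p>2$, this bounds $n$.
\end{proof}

\begin{prop}\label{prop:fibred}
Every weighted composition operator $g\in\cG$ has a fibred point map and belongs to $G^\br_\Gamma$.
\end{prop}

\begin{proof}
Let $\theta$ be the point map of $g$. We begin by reducing the first statement to Lemma \ref{lem:rigid}. For $e,f\in E$ the formula $\theta(t,e)=(\psi_{e,f}(t),f)$ defines a nonsingular isomorphism $\psi_{e,f}$ between two Borel subsets of $\Omega$. If its domain is non-null, split it into two non-null parts. The restriction of $\psi_{e,f}$ to either part extends to a nonsingular automorphism of $\Omega$, since the complements of its domain and range are non-null. Let $B$ be the countable group generated by these extensions and by the maps which exchange, by translations, two disjoint rational intervals of equal length. Let $\Theta$ be the countable group generated by $\theta$ and $B\times A$.

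Every element of $\Theta$ is the point map of an element of the bounded group $\cG$. Hence Lemma \ref{lem:bound} applies to all of them with one constant $m$. Discarding countably many null sets together with their translates, we obtain a conull Borel set $S_0\subseteq S$ on which $\Theta$ acts by Borel bijections, and on which the following hold without exception: the elements of $B\times A$ act by their defining formulae, the conclusion of Lemma \ref{lem:bound} is valid for every element of $\Theta$, and $\theta(t,e)\in Bt\times E$. As $A$ is transitive on $E$, we have $S_0=\Omega_0\times E$ for a $B$-invariant set $\Omega_0$, which we may assume to consist of irrational numbers.

If $O\subseteq\Omega_0$ is an orbit of $B$, then $O\times E$ is $\Theta$-invariant. Given distinct $t,t'\in O$, the exchanges of intervals which fix $t$ move $t'$ to infinitely many points. So Lemma \ref{lem:rigid} shows that $\theta$ acts on $O\times E$ as an automorphism of $O\times\Gamma$. An automorphism permutes the connected components, and therefore $\theta(t,e)=(\phi(t),\gamma_te)$ on $S_0$, with $\phi$ a Borel bijection of $\Omega_0$ and $\gamma_t\in\Aut(\Gamma)$. The map $\phi$ is nonsingular, because $\theta(I\times E)=\phi(I)\times E$. Thus $\theta$ is fibred.

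The operator $u=gU_\theta^{-1}\in\cG$ commutes with all band projections, so it is given by a field of invertible matrices $u(s)$. The countable group generated by $u$ and the multiplications by roots of unity is contained in $\cG$, hence bounded. It follows that for almost every $s$ the matrix $u(s)$ and the rotations of finite order generate a bounded subgroup of $GL_2(\br)$. Such a subgroup preserves an inner product. This inner product is rotation invariant, so it is a multiple of the standard one. Thus $u(s)\in O(2)$ almost everywhere, and $g\in G^\br_\Gamma$.
\end{proof}

\subsection*{One-parameter groups}

Let $\fh$ be the space of generators of one-parameter groups of isometries of $|\cdot|$, as in Lemma \ref{lem:Lie}. For $C\subseteq S$ the operator $\sigma_C=1-2P_C$ belongs to $\cG$, so $\fh$ is invariant under the map $h\mapsto\frac12(h-\sigma_Ch\sigma_C)$. Applying two such maps in succession we see that
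\begin{equation}\label{eq:blocks}
P_{C'}hP_C+P_ChP_{C'}\in\fh\qquad\text{whenever }h\in\fh\text{ and }C\cap C'=\emptyset.
\end{equation}

\begin{lem}\label{lem:base}
Every $h\in\fh$ commutes with the projections $P_I$, $I\subseteq\Omega$.
\end{lem}

\begin{proof}
It suffices to show that $P_IhP_J=0$ for disjoint non-null sets $I,J\subseteq\Omega$. Splitting $J$ into two parts, we may assume that $\Omega\setminus(I\cup J)$ is non-null. Put $y=P_IhP_J$ and $z=P_JhP_I$. By \eqref{eq:blocks} we have $y+z\in\fh$.

Fix $n\geq2$ and choose pairwise disjoint non-null sets $J_1,\ldots,J_n\subseteq\Omega\setminus I$. There are nonsingular automorphisms $\phi_j$ of $\Omega$ which are the identity on $I$ and map $J$ onto $J_j$. Let $U_j\in G^\bc_\Gamma$ be the isometry associated with $\phi_j\times\mathrm{id}$. Then $U_jP_I=P_IU_j=P_I$ and $U_jP_JU_j^{-1}=P_{J_j}$. Consequently $\fh$ contains the operator
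\[
H=\sum_{j=1}^nU_j(y+z)U_j^{-1}=Y+Z,\qquad\text{where }Y=\sum_{j=1}^nyU_j^{-1},\quad Z=\sum_{j=1}^nU_jz.
\]
By \eqref{eq:additive} we have $\|Z\|=n^{1/p}\|z\|$. By \eqref{eq:additive} and H\"older's inequality,
\[
\|Yx\|\leq\|y\|\sum_{j=1}^n\|P_{J_j}x\|\leq n^{1-1/p}\|y\|\|x\|,\qquad x\in X_\Gamma.
\]
Testing $Y$ on the vectors $\sum_jU_jx$ with $x=P_Jx$ shows that in fact $\|Y\|=n^{1-1/p}\|y\|$.

Now $Y^2=Z^2=0$, so $\|H^2\|\leq2\|Y\|\|Z\|=2n\|y\|\|z\|$. Moreover $Y=P_IH$. As the norms $|\cdot|$ and $\|\cdot\|$ are equivalent, Lemma \ref{lem:Lie} gives a constant $c$, independent of $n$, such that
\[
n^{2-2/p}\|y\|^2\leq\|H\|^2\leq c\|H^2\|\leq2cn\|y\|\|z\|.
\]
Since $2-2/p>1$, letting $n$ tend to infinity yields $y=0$.
\end{proof}

\begin{prop}\label{prop:diagonal}
Every $h\in\fh$ commutes with all band projections.
\end{prop}

\begin{proof}
By Lemma \ref{lem:base} it is enough to show that for distinct $e,f\in E$ the operator $k=P_fhP_e+P_ehP_f$ vanishes. Suppose it does not. By \eqref{eq:blocks} we have $k\in\fh$. Multiplication by $i$ belongs to $\cG$, so the complex linear and the conjugate linear part of $k$ belong to $\fh$ as well. Replacing $k$ by one of them, we may assume that $k$ is either complex linear or conjugate linear.

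By Lemma \ref{lem:base} the operator $k$ acts on the pair of coordinates $(x(t,e),x(t,f))\in\bc^2$ through a bounded measurable field $(k(t))_{t\in\Omega}$. Depending on the case we have
\[
k(t)(\xi,\eta)=(\beta(t)\eta,\alpha(t)\xi)\qquad\text{or}\qquad k(t)(\xi,\eta)=(\beta(t)\overline{\eta},\alpha(t)\overline{\xi})
\]
for some complex functions $\alpha,\beta$. In both cases $k(t)^2$ multiplies the first coordinate by a complex number $\mu(t)$, and the second one by $\mu(t)$ or $\overline{\mu(t)}$. The group $(e^{sk})_{s\in\br}$ is bounded. Considering rational $s$ first, we see that $(e^{sk(t)})_{s\in\br}$ is bounded for almost every $t$. For such $t$ the real $4\times4$ matrix $k(t)$ is diagonalisable over $\bc$ and has purely imaginary eigenvalues. Therefore $k(t)^2=-\omega(t)^2$ for a number $\omega(t)\geq0$, which vanishes only when $k(t)=0$.

Choose $\varepsilon>0$ such that $I=\{t:\omega(t)\geq\varepsilon\}$ is non-null. By \eqref{eq:blocks}, applied to the sets $J\times\{e\}$ and $J\times\{f\}$, we have $P_Jk\in\fh$ for all $J\subseteq\Omega$. As $\fh$ is a closed real vector space, it contains $\chi k$ for every real function $\chi\in L_\infty(\Omega)$. Take $\chi=\frac{\pi}{2\omega}1_I$. For $t\in I$ the operator $e^{\chi k}\in\cG$ acts on the coordinates $(x(t,e),x(t,f))$ as $k(t)/\omega(t)$, and it leaves all other coordinates unchanged. So it is a weighted composition operator whose point map interchanges $(t,e)$ and $(t,f)$ for $t\in I$ and fixes all other points.

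By Proposition \ref{prop:fibred} the transposition of $e$ and $f$ is induced by an automorphism of $\Gamma$. This is impossible: all stars are infinite, so an automorphism which fixes all but two edges fixes every vertex.
\end{proof}

\begin{cor}\label{cor:band}
If $h\in\fh$ and $h^3=-h$, then $-h^2$ is a band projection.
\end{cor}

\begin{proof}
By Proposition \ref{prop:diagonal} the operator $h$ is given by a field of real $2\times2$ matrices satisfying $h(s)^3=-h(s)$. The matrix $-h(s)^2$ is an idempotent, and $h(s)$ is a complex structure on its range. The range thus has even dimension, so $-h(s)^2$ is $0$ or the identity.
\end{proof}

We can now put the pieces together.

\begin{thm}\label{thm:maximal}
Every bounded group of real linear automorphisms of $X_\Gamma$ which contains $G^\bc_\Gamma$ is contained in $G^\br_\Gamma$. Consequently, for $\bk=\br$ and for $\bk=\bc$, the norm of the $\bk$-Banach space $X_\Gamma$ is maximal, and its isometry group is $G_\Gamma^\bk$.
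\end{thm}

\begin{proof}
Choose an equivalent norm $|\cdot|$ invariant under the given group, and define $\cG$ and $\fh$ as above. Let $g\in\cG$ and $C\subseteq S$. The operator $iP_C$ belongs to $\fh$, hence so does $h=g(iP_C)g^{-1}$. We have $h^3=-h$, so Corollary \ref{cor:band} shows that $gP_Cg^{-1}=-h^2$ is a band projection. The same applies to $g^{-1}$. Thus $g$ is a weighted composition operator, and $g\in G_\Gamma^\br$ by Proposition \ref{prop:fibred}.

It follows that $G^\bk_\Gamma$ is maximal among the bounded groups of $\bk$-linear automorphisms of $X_\Gamma$. As it consists of isometries, it is the whole isometry group.
\end{proof}

\section{Maximal norms on $L_p$}

It remains to distinguish the groups constructed above and to pass to the exponents smaller than $2$.

\subsection*{Recovering the graph from the group}

\begin{prop}\label{prop:recover}
Let $\Gamma=\Gamma_N$ and $\Gamma'=\Gamma_{N'}$ with $N,N'$ admissible, and let $\bk\in\{\br,\bc\}$. If there is a $\bk$-linear isomorphism $T:X_\Gamma\to X_{\Gamma'}$ such that $TG^\bk_\Gamma T^{-1}=G^\bk_{\Gamma'}$, then the graphs $\Gamma$ and $\Gamma'$ are isomorphic.
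\end{prop}

\begin{proof}
For $C\subseteq S$ the operator $h=T(iP_C)T^{-1}$ generates a one-parameter group of isometries of $X_{\Gamma'}$ and satisfies $h^3=-h$. By Corollary \ref{cor:band}, applied to the given norm of $X_{\Gamma'}$, the operator $TP_CT^{-1}$ is a band projection. The same argument works for $T^{-1}$, so $T$ is a weighted composition operator. Let $\tau:S\to S'$ be its point map.

Let $A=A_N$ and $A'=A_{N'}$ act on the second coordinates of $S$ and $S'$. The maps $\tau\alpha\tau^{-1}$, $\alpha\in A$, and $\tau^{-1}\alpha'\tau$, $\alpha'\in A'$, are point maps of elements of $G^\bk_{\Gamma'}$ and $G^\bk_\Gamma$ respectively, so they are fibred. We again discard null sets, this time passing to a conull subset of $S$ invariant under the countable group generated by $A$ and $\tau^{-1}A'\tau$. As $A$ and $A'$ are transitive on edges, $\tau$ becomes a bijection between the edge sets of $\Omega_0\times\Gamma$ and $\Omega_0'\times\Gamma'$ for some conull sets $\Omega_0,\Omega_0'$. We can arrange that all the maps $\tau\alpha\tau^{-1}$ and $\tau^{-1}\alpha'\tau$ are induced by automorphisms of these graphs, and that the conclusion of Lemma \ref{lem:bound} holds for $\tau$ and $\tau^{-1}$ at every star.

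Let $F$ be an infinite fan in $\Omega_0\times\Gamma$. Then $\tau F$ is covered by finitely many stars, so it has infinite intersection with some star $E(w)$. Choose $e\in F$ with $\tau e\in E(w)$, and let $f\in F$ be arbitrary. By Lemma \ref{lem:graph}(2) there is $\alpha\in A$ which maps $e$ to $f$ and fixes the edges of $F\setminus\{e,f\}$. The automorphism $\tau\alpha\tau^{-1}$ fixes infinitely many edges in $E(w)$, hence it fixes $w$. As it maps $\tau e$ to $\tau f$, we obtain $\tau f\in E(w)$.

Thus $\tau$ maps every infinite fan into a star, and by symmetry so does $\tau^{-1}$. By Lemma \ref{lem:stars} the graphs $\Omega_0\times\Gamma$ and $\Omega_0'\times\Gamma'$ are isomorphic, and therefore so are their connected components.
\end{proof}

\subsection*{The main theorem}

\begin{thm}\label{thm:main}
Let $1<p<\infty$, $p\neq2$, and let the scalars be real or complex. The group $GL(L_p)$ has exactly $2^{\aleph_0}$ conjugacy classes of maximal bounded subgroups. More precisely, there are equivalent maximal norms $\|\cdot\|_{(r)}$, $r\in\br$, on $L_p$ whose isometry groups act irreducibly and are pairwise non-conjugate in $GL(L_p)$, and such that each of the spaces $(L_p,\|\cdot\|_{(r)})$ is at Banach--Mazur distance at most $3$ from $L_p(\ell_2)$.
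\end{thm}

\begin{proof}
The upper bound on the number of conjugacy classes was noted in Section 1.

Assume that $p>2$, and let $N_r$ be the subgroups from Proposition \ref{prop:continuum}. Using Proposition \ref{prop:iso}, transfer the norm of $X_{\Gamma_{N_r}}$ to $L_p$ by an isomorphism, and call the result $\|\cdot\|_{(r)}$. The same proposition gives the estimate on the distance. These norms are maximal by Theorem \ref{thm:maximal}. Their isometry groups act irreducibly by Proposition \ref{prop:irreducible}, and they are pairwise non-conjugate by Proposition \ref{prop:recover}.

If $1<p<2$, let $q>2$ be the conjugate exponent. By reflexivity $g\mapsto(g^{-1})^*$ is a group isomorphism from $GL(L_q)$ onto $GL(L_p)$. It induces a bijection between the bounded subgroups, and maps the isometry group of an equivalent norm onto the isometry group of the dual norm. Passing to annihilators shows that it preserves irreducibility. Since $L_q(\ell_2)^*=L_p(\ell_2)$, the duals of the norms constructed on $L_q$ have all the required properties.
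\end{proof}

\section{Open problems}

We conclude with three questions which our construction does not answer.

\begin{prob}
Does $L_p$, $1<p<\infty$, $p\neq2$, admit uncountably many pairwise non-isometric almost transitive norms?
\end{prob}

A space with a continuum of almost transitive norms is exhibited in \cite[Theorem 2.23]{CFR}. The spaces $X_\Gamma$ are not almost transitive, since $G^\br_\Gamma$ also preserves the norm of $L_p(S)$, which is continuous and not constant on the unit sphere of $X_\Gamma$.

\begin{prob}
How many conjugacy classes of maximal bounded subgroups does $GL(L_1)$ have?
\end{prob}

There are infinitely many by \cite[Theorem 2.22]{CFR}. Our method depends on the isomorphism between $L_p(\ell_2)$ and $L_p$, which fails for $p=1$.

\begin{prob}
Let $1<p<\infty$, $p\neq2$. Is there $\varepsilon>0$ such that every maximal norm which is $(1+\varepsilon)$-equivalent to the usual norm of $L_p$ is isometric to it?
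\end{prob}

The norms of Theorem \ref{thm:main} can be chosen uniformly equivalent to the usual one, but our estimates give no constant close to $1$.

\begin{thebibliography}{BRP}

\bibitem[AK]{AK} F.~Albiac and N.J.~Kalton, \emph{Topics in Banach space theory}, Graduate Texts in Mathematics 233, Springer, New York, 2006.

\bibitem[Ban]{Banach} S.~Banach, \emph{Th\'eorie des op\'erations lin\'eaires}, Monografie Matematyczne 1, Warszawa, 1932.

\bibitem[BRP]{BRP} J.~Becerra Guerrero and A.~Rodr\'iguez-Palacios, \emph{Transitivity of the norm on Banach spaces}, Extracta Math. \textbf{17} (2002), 1--58.

\bibitem[Bow]{Bow} B.H.~Bowditch, \emph{Continuously many quasiisometry classes of 2-generator groups}, Comment. Math. Helv. \textbf{73} (1998), 232--236.

\bibitem[BF]{BF} M.~Bo\.zejko and G.~Fendler, \emph{Herz--Schur multipliers and uniformly bounded representations of discrete groups}, Arch. Math. (Basel) \textbf{57} (1991), 290--298.

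\bibitem[CFR]{CFR} F.~Cabello S\'anchez, V.~Ferenczi and B.~Randrianantoanina, \emph{On Mazur rotations problem and its multidimensional versions}, S\~ao Paulo J. Math. Sci. \textbf{16} (2022), 406--458; numbering as in arXiv:2012.08344.

\bibitem[DR]{DR} S.J.~Dilworth and B.~Randrianantoanina, \emph{On an isomorphic Banach--Mazur rotation problem and maximal norms in Banach spaces}, J. Funct. Anal. \textbf{268} (2015), 1587--1611.

\bibitem[FR1]{FR1} V.~Ferenczi and C.~Rosendal, \emph{On isometry groups and maximal symmetry}, Duke Math. J. \textbf{162} (2013), 1771--1831.

\bibitem[FR2]{FR2} V.~Ferenczi and C.~Rosendal, \emph{Non-unitarisable representations and maximal symmetry}, J. Inst. Math. Jussieu \textbf{16} (2017), 421--445.

\bibitem[KR]{KR} R.R.~Kallman and G.-C.~Rota, \emph{On the inequality $\|f'\|^2\leq4\|f\|\cdot\|f''\|$}, in: Inequalities II, Academic Press, New York, 1970, 187--192.

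\bibitem[KW]{KW} N.J.~Kalton and G.V.~Wood, \emph{Orthonormal systems in Banach spaces and their applications}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 493--510.

\bibitem[Lum]{Lumer} G.~Lumer, \emph{On the isometries of reflexive Orlicz spaces}, Ann. Inst. Fourier (Grenoble) \textbf{13} (1963), 99--109.

\bibitem[LS]{LS} R.C.~Lyndon and P.E.~Schupp, \emph{Combinatorial group theory}, Springer, Berlin, 1977.

\bibitem[vN]{vN} J.~von Neumann, \emph{Einige S\"atze \"uber messbare Abbildungen}, Ann. of Math. (2) \textbf{33} (1932), 574--586.

\bibitem[PR]{PR} A.~Pe\l czy\'nski and S.~Rolewicz, \emph{Best norms with respect to isometry groups in normed linear spaces}, Short Communications, International Congress of Mathematicians, Stockholm, 1962.

\bibitem[Ros]{Ros} H.~Rosenthal, \emph{Functional Hilbertian sums}, Pacific J. Math. \textbf{124} (1986), 417--467.

\bibitem[Woo]{Wood} G.V.~Wood, \emph{Maximal symmetry in Banach spaces}, Proc. Roy. Irish Acad. Sect. A \textbf{82} (1982), 177--186.

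\end{thebibliography}

\end{document}
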